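# Point Identification of Treatment Effects on Transitions without Proportional Hazards

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that dynamic selection can be undone in single-spell duration data without proportional hazards or any other functional form. We consider a binary stimulus that is switched on and off at random and acts on the current hazard. Under arbitrary unobserved heterogeneity, the data identify the distribution of individual response histories among the survivors at each date, and nothing else. If units that respond alike have the same hazards, the joint distribution of all individual hazard paths is point identified. So are true duration dependence and the dynamic effects of a randomized or self-selected treatment. This class of models is maximal, and no bounded number of switches suffices. Under a Lipschitz condition, $m$ randomization periods give bounds of worst-case width of order $1/m$, and the minimax risk over all designs with $n$ units is of order $1/m+(\log\log n/\log n)^2$.

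## 1 Introduction

A cohort of units enters a state at time zero, and we want to know how an intervention changes the rate at which they leave it. Random assignment does not settle the question. Units with high hazards leave first, and they do so at different speeds in the two arms, so later hazards are averages over different groups.

Vikström, Ridder and Weidner (2018) show that, because of this dynamic selection, an experiment point identifies only the instantaneous effect. They bound the later effects, and they leave aside the effect on a population of fixed composition. Musta and Mooij (2025) show that the same trial data can come from a population in which the effect wanes for everyone and from one in which it wanes for no one. Liu (2026) gives a general non-identification result for individual hazards.

The known routes to point identification from single spells restrict how the unobservable $V$ enters the hazard. Elbers and Ridder (1982), Heckman and Singer (1984) and Abbring and Van den Berg (2003) use the Mixed Proportional Hazard (MPH) model. Heckman and Navarro (2007) use an index model with regressors of large support. Heckman and Taber (1994) show that time-varying covariates help.

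The result closest to ours is that of Brinch (2007), who identifies the hazard $V\alpha(t,X(t))$ from a time-varying covariate. Ruf and Wolter (2020) and Bhagia (2024) develop this approach. The unobservable is still a multiplicative scalar, so all units share one time profile and one proportional response. Bonev (2020) lets the unobservable interact with the covariates, and Botosaru (2020) lets it be driven by a Lévy process. Evdokimov (2011) treats nonseparable models using multiple spells. We know of no single-spell result in which the hazard is an unspecified function of duration, covariate and unobservable together.

In this paper we give such a result. The source of identification is a binary *stimulus* that switches on and off at random and affects only the current hazard. It may be the treatment itself. It may also be an auxiliary variable, applied for a short time before a treatment with unrestricted dynamics. We call a unit's change in hazard under the stimulus its *response*. Our findings are as follows.

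1. With no restriction on heterogeneity, the data carry exactly the information we would have if each unit's response were observed until it left (Theorem 1).
2. If units with the same response history have the same hazards, the joint distribution of the individual hazard paths is point identified. Every population with bounded hazards is observationally equivalent to exactly one of this kind (Theorem 2).
3. Identification extends to a treatment whose timing depends on $V$. This gives a timing-of-events theorem without proportional hazards (Theorem 3).
4. Identification fails under any bound on the number of switches, even with finitely many ordered types (Theorem 4).
5. We find the exact order of the width of the bounds, and of the minimax risk, when periods and units are limited (Theorem 5).

The idea that a past covariate affects the current hazard only through selection is from the papers above. We also borrow the replacement of an intermediate dose by rapid switching from control theory (Warga, 1972). Sontag, Wang and Megretski (2009) and Chen (2019) study related identification questions for bilinear systems and ensembles. Theorem 2 uses hazards conditional on a partial history (Yashin and Arjas, 1988) and a multiplicative decomposition like that of Itô and Watanabe (1965). Theorem 5 uses polynomial approximation and moment matching, as do Cai and Low (2011) and Tian, Kong and Valiant (2017).

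Section 2 sets up the model. Section 3 characterizes what random switching identifies. Section 4 adds the assumption that gives point identification. Section 5 treats inference and Section 6 concludes.

## 2 Setup

### 2.1 Motivating example

Consider a re-employment bonus that is paid for jobs found while an offer is open. Suppose the offer opens and closes according to an announced Markov chain. In a standard search model without saving, behavior depends on elapsed duration, the worker's type and the current state of the offer. Past states are irrelevant to the worker. They matter in the aggregate only because they have changed who is still unemployed.

This makes selection informative. Take two periods, and let $x_j=1$ if the offer is open in period $j$. Let $S$ be a worker's probability of staying unemployed through both periods with the offer closed. Let $y_j$ be the factor by which an open offer in period $j$ multiplies this probability. Both $S$ and $y_j$ vary across workers. The observed survival rates are $\pi_{x_1x_2}=\mathbb E[S y_1^{x_1}y_2^{x_2}]$, so

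$$
\frac{\pi_{11}}{\pi_{00}}-\frac{\pi_{10}}{\pi_{00}}\frac{\pi_{01}}{\pi_{00}}=\operatorname{Cov}(y_1,y_2\mid\text{survival with the offer closed}).
$$

A second moment of the individual effects is identified, although each worker has one spell. Further switches give further moments.

### 2.2 Average treatment effects on transitions

Time is continuous and follow-up ends at $\tau$. Fix $k\in(0,\tau]$. During $[0,k]$ the stimulus follows a path $X$ in the set $\mathcal X$ of right-continuous $\{0,1\}$-valued functions with finitely many jumps. At $k$, units with $D=1$ start a treatment. The analyst draws and records $X$ and $D$ at time zero, and the unit learns them as they take effect. If $k=\tau$, then $D$ plays no role and the stimulus is the only treatment.

The type $V$ takes values in an arbitrary measurable space. It can, for instance, be a stochastic process. The hazard of the duration $T$ given $(X,D,V)$ is

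$$
\lambda^D(t,V)+X(t)\,\delta(t,V).
$$

Here $\lambda^1=\lambda^0$ on $[0,k]$, and the response $\delta$ is zero after $k$. The functions $\lambda^0$, $\lambda^1$ and $\lambda^0+\delta$ are measurable, nonnegative and integrable in $t$. We impose no moment conditions.

Because $X(t)$ is binary, the additive form is no restriction. The restriction is that past values of the stimulus do not enter. Some restriction on lags is unavoidable, since otherwise a homogeneous population with the observed hazard would fit any data. The treated hazard $\lambda^1$ can depend in any way on the time since treatment and on $V$.

Define

$$
S^d(t)=\exp\Big(-\int_0^t\lambda^d(s,V)\,ds\Big),\qquad \Delta(t)=\int_0^t\delta(s,V)\,ds .
$$

These are random through $V$. The path $\Delta$ lies in $\mathcal C=C[0,\tau]$. For $f\in\mathcal C$, let $f^t(s)=f(\min(s,t))$ be its history up to $t$. For $x\in\mathcal X$, the integral $\int x\,df$ over $[0,k]$ is a finite sum of increments of $f$. Then

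$$
\Pr(T>t\mid X=x,D=d,V)=S^d(t)\exp\Big(-\int x\,d\Delta^t\Big).\tag{1}
$$

A *population* is a distribution of $V$ together with $\lambda^0,\lambda^1,\delta$. Two populations are *observationally equivalent* if they give the same distribution of $(X,D,T)$, with $T$ censored at $\tau$.

**Definition 1.** For a period $(t,t']$ with $k\le t<t'\le\tau$, let $q^d=1-S^d(t')/S^d(t)$ be the individual transition probability. The average treatment effect on treated survivors and the average treatment effect are

$$
\mathrm{ATETS}=\frac{\mathbb E[S^1(t)(q^1-q^0)]}{\mathbb E[S^1(t)]},\qquad \mathrm{ATE}=\mathbb E[q^1-q^0].
$$

The first is the parameter of Vikström, Ridder and Weidner when transition shocks are independent over time given $V$. The second refers to the whole initial cohort, so its time path is free of selection. Likewise, the time path of $\mathbb E[q^0]$ is true duration dependence.

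## 3 Identification under random switching

**Assumption 1 (Random assignment).** $X$, $D$ and $V$ are mutually independent, and $0<\Pr(D=1)<1$.

**Assumption 2 (Rich switching).** For every $x\in\mathcal X$ and $\epsilon>0$, $\Pr\big(\int_0^k|X(s)-x(s)|\,ds<\epsilon\big)>0$.

Any two-state Markov chain with positive switching rates satisfies Assumption 2. The stimulus can also be an exogenous covariate whose path is recorded.

For Borel sets $A\subset\mathcal C$, let

$$
\mu^d_t(A)=\mathbb E\big[S^d(t)\,1\{\Delta^t\in A\}\big].
$$

This is the probability that an unstimulated unit in arm $d$ survives to $t$ and has a response history in $A$. It is what we would learn if the response were a time-varying covariate, observed until exit.

**Theorem 1 (What the data identify).** *Let Assumptions 1 and 2 hold. Two populations are observationally equivalent if and only if they have the same measures $\mu^d_t$ for $d=0,1$ and all $t\le\tau$.*

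**Proof** See Appendix A.

The intuition is that a rapidly switching stimulus that is on for a fraction $u(s)$ of the time near $s$ adds $u(s)\delta(s,V)$ to the hazard. The design thus creates a continuous regressor that enters every unit's hazard linearly. Survival, as a function of this regressor, is the Laplace transform of $\mu^d_t$. The MPH model obtains a Laplace transform by assumption, whereas here the design supplies it.

**Corollary 1 (Individual effects).** *Let Assumptions 1 and 2 hold.*

*(i) For all $x,d,t$, the distribution of $\Delta^t$ among units that survive to $t$ under $(x,d)$ is point identified.*

*(ii) For every Borel set $A$, the data determine whether $\Pr(\Delta\in A)=1$.*

For (i), by (1) the distribution is proportional to $e^{-\int x\,df}\mu^d_t(df)$. For (ii), $S^0(k)>0$, so $\mu^0_k$ has the same null sets as the distribution of $\Delta$.

Suppose the stimulus is the treatment. Part (i) then gives the quantiles of the individual effects among treated survivors, the share with a negative effect, and the distribution of within-unit changes in the effect. By part (ii), the data determine whether monotone treatment response holds, and whether the effect declines for every unit.

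Theorem 1 does not by itself identify the effect of $D$, because units with the same response can differ in other ways. It does allow the bounds of Vikström, Ridder and Weidner to be computed conditional on $\Delta$ and then averaged, as with an observed covariate.

## 4 Point identification under an additional assumption

### 4.1 Separation

**Assumption 3 (Separation).** There are measurable functions $h^0,h^1$ such that, almost surely, $\lambda^d(t,V)=h^d(t,\Delta^t)$ for almost all $t$.

In words, units whose hazards differ must have differed at some point in their responses. The functions $h^d$ are unknown. It is sufficient that $V$ be a measurable function of $\Delta^\epsilon$ for every $\epsilon>0$. In that case $k$ can be arbitrarily small, and the hazards after $k$ are unrestricted. The first three examples are of this kind.

- *Multiplicative heterogeneity.* The hazard is $V\alpha(t,x)$, with $\alpha(t,1)\ne\alpha(t,0)$ for $t$ near zero. This covers the MPH model and the model of Brinch (2007).
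- *Ordered responses.* $V$ is scalar, and $\delta(t,\cdot)$ is strictly increasing for $t$ near zero. An example is $F(\alpha(t)+\gamma(t)x+V)$, with $\gamma>0$ and an unknown strictly convex $F$.
- *Multidimensional heterogeneity.* $V$ is a vector of any dimension, $\delta$ is analytic in $t$ on $[0,k]$, and different types have different response paths.
- *Time-varying heterogeneity.* Here $k=\tau$ and the hazard is $F(t,x,V_t)$. The process $V_t$ is arbitrary, and $F(t,1,\cdot)-F(t,0,\cdot)$ is one-to-one.

The assumption fails for the hazard $V+\gamma x$, where all types respond alike.

### 4.2 Identification under separation

**Theorem 2 (Point identification).** *Let Assumptions 1 and 2 hold.*

*(i) Two observationally equivalent populations that satisfy Assumption 3 have the same joint distribution of the paths $(\Delta,S^0,S^1)$. In particular, ATETS, ATE and true duration dependence are point identified in every period.*

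*(ii) Every population with bounded hazards is observationally equivalent to one that satisfies Assumption 3.*

**Proof** See Appendix A.

The proof is constructive. Theorem 1 gives the exit rate of units with a given response history, and under separation this is their individual hazard. Dividing the mass of each group of survivors by its survival probability then restores the initial cohort. The analyst need not know which of the examples above generated the data.

By part (ii), separation cannot be refuted when hazards are bounded. The class is also maximal. If we add any population with bounded hazards that violates Assumption 3, it is observationally equivalent to a member of the class with a different distribution of $(\Delta,S^0,S^1)$.

For the ATETS alone, less is needed.

**Corollary 2 (ATETS).** *Let Assumptions 1 and 2 hold, and let $q^0$ be a function of $\Delta$. Then*

$$
\mathrm{ATETS}=\frac{1}{\mu^1_t(\mathcal C)}\left[\int\frac{d\mu^0_{t'}}{d\mu^0_t}\,d\mu^1_t-\mu^1_{t'}(\mathcal C)\right].
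$$

Indeed, $\Delta^t=\Delta$ for $t\ge k$, so $1-q^0=d\mu^0_{t'}/d\mu^0_t$. Moreover, $\mu^0_t$ and $\mu^1_t$ have the same null sets. The corollary does not restrict the treated hazard or the baseline hazard before $k$.

If treatment is assigned at time zero, the stimulus can be run within each arm. When each arm satisfies separation, Theorem 2 identifies the marginal distributions of $S^0$ and $S^1$, and hence the ATE.

### 4.3 Self-selected time to treatment

We now let the treatment start at a time $T_D$ that depends on $V$. The stimulus runs on $[0,\tau]$. An untreated unit enters treatment at rate $a(t,X(t),V)>0$ and exits at rate $b(t,X(t),V)$. A unit that entered treatment at $s$ exits at rate $c(t,s,X(t),V)$. All rates are measurable, nonnegative and integrable in $t$. We observe $X$ and the events up to $\tau$, with $T_D=\infty$ if exit comes first.

The stimulus may affect all three rates. We define the response by

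$$
\delta(t,V)=(a+b)(t,1,V)-(a+b)(t,0,V).
$$

**Assumption 4 (Separation with self-selection).** For $j=0,1$, the rates $a(t,j,V)$ and $b(t,j,V)$ are measurable functions of $(t,\Delta^t)$, and $c(t,s,j,V)$ is a measurable function of $(t,s,\Delta^s)$.

Again it suffices that $V$ be a function of $\Delta^\epsilon$ for every $\epsilon>0$.

**Theorem 3 (Timing of events).** *Let $X$ be independent of $V$, and let Assumptions 2 and 4 hold with $k=\tau$. Then the distribution of $\Delta$ is identified, and the functions in Assumption 4 are identified almost everywhere. Hence the joint distribution of the individual entry, untreated and treated hazards is identified.*

**Proof** See Appendix A.

Abbring and Van den Berg (2003) use time-constant regressors and proportional hazards. Theorem 3 uses a time-varying regressor and no functional form. It allows units to select on their gain from treatment.

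### 4.4 Designs with a bounded number of switches

A random starting date amounts to one switch, and a random starting and stopping date to two. Since these dates vary continuously, one might hope that a few switches are enough. They are not.

**Theorem 4 (No bounded number of switches suffices).** *Let $k<t<t'\le\tau$ and $N\ge1$. There are two populations with the following properties.*

*(i) Both satisfy Assumption 3 and have finitely many types. The responses of the types are analytic on $[0,k]$ and strictly ordered, in the same way at all dates in $[0,k]$.*

*(ii) They give the same distribution of $T$ in both arms under every path with at most $N$ jumps.*

*(iii) They have different values of ATETS.*

**Proof** See Appendix A.

## 5 Inference

### 5.1 Designs with finitely many periods

In practice, both the number of periods and the number of units are finite. Fix $k<t<t'\le\tau$ and constants $\bar\lambda,L>0$. Write $\theta=\mathrm{ATETS}$, and let $R=\Delta(k)$ be the total response. Let $\mathcal P$ be the class of populations in which

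- $\lambda^0$, $\lambda^1$ and $\lambda^0+\delta$ are at most $\bar\lambda$, and
- $S^1(t)$, $S^0(t)$ and $S^0(t')$ are $L$-Lipschitz functions of $R$.

The distribution of $R$ and the time profile of the response are otherwise unrestricted. By Corollary 2, rich switching identifies $\theta$ in $\mathcal P$.

An *$m$-period design* assigns each unit an arm and a path that is constant on each of $m$ equal subintervals of $[0,k]$. Units are sampled independently. Assignments may be randomized and may depend on the outcomes of earlier units. For $m=\infty$ all paths in $\mathcal X$ are allowed. We hold the individual hazards fixed as the design varies.

Let $w(m)$ be the supremum of the difference in $\theta$ over pairs in $\mathcal P$ that no $m$-period design can distinguish. This is the worst-case width of the sharp bounds. With $n$ units, the minimax risk is

$$
\mathcal R(n,m)=\inf_{\text{design},\,\hat\theta}\ \sup_{\mathcal P}\ \mathbb E|\hat\theta-\theta|.
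$$

### 5.2 Width of the bounds and optimal rate

**Theorem 5 (Rates).** *There are constants $0<C_1<C_2$, depending only on $k,t,t',\tau,\bar\lambda,L$, such that for all $m\in\{1,2,\ldots,\infty\}$ and $n\ge3$,*

$$
C_1\left[\frac1m+\Big(\frac{\log\log n}{\log n}\Big)^2\right]\le\mathcal R(n,m)\le C_2\left[\frac1m+\Big(\frac{\log\log n}{\log n}\Big)^2\right].
$$

*For finite $m$, also $C_1/m\le w(m)\le C_2/m$.*

**Proof** See Appendix A.

The estimator in the proof uses linear combinations of observed survival rates to form artificial strata in which $R$ is nearly constant. It then compares the arms within strata. The remaining selection bias is of the order of the variance of $R$ within a stratum.

The rate in $n$ is slow, and the lower bound shows that no adaptive design improves it. This is the cost of dropping functional form. Fixed moments of the individual effects are much easier to estimate. The covariance in Section 2.1, for example, is a smooth function of four survival rates and can be estimated at rate $n^{-1/2}$.

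## 6 Conclusions

We have shown that proportional hazards are not needed to separate treatment effects and duration dependence from dynamic selection. A randomly switched stimulus reveals the distribution of individual responses among survivors. When responses separate the types, it reveals the distribution of all individual hazards, even if the treatment is self-selected.

The results require exogenous variation within the spell and the absence of lagged effects of the stimulus. They therefore do not apply to trials with a single assignment, such as the Illinois bonus experiment, where bounds remain the appropriate tool. For new experiments, they show what is gained by randomizing repeatedly before the treatment starts.

## Appendix A: Proofs

We begin with two lemmas.

**Lemma 1.** *Fix $s\le\tau$. Let $W\ge0$ be a function of $V$ with $We^{-\int x\,d\Delta^s}\le1$ for all $x\in\mathcal X$. Then the function $x\mapsto\mathbb E[We^{-\int x\,d\Delta^s}]$ determines the measure $A\mapsto\mathbb E[W1\{\Delta^s\in A\}]$.*

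*Proof.* Take $0=s_0<\dots<s_p=\min(s,k)$ and $u\in[0,1]^p$. Let $Z_j=\Delta(s_j)-\Delta(s_{j-1})$. Divide $[s_{j-1},s_j)$ into $n$ equal pieces, and let $x_n=1$ on the first fraction $u_j$ of each piece and $x_n=0$ elsewhere. Then $\int x_n\,d\Delta^s\to u'Z$. This is clear when $\delta(\cdot,V)$ is continuous, and it follows for integrable $\delta(\cdot,V)$ by approximation in $L^1$.

By bounded convergence, $\mathbb E[We^{-u'Z}]$ is determined and is at most one for all $u\in[0,1]^p$. Consider the finite measure $A\mapsto\mathbb E[We^{-\sum_jZ_j/2}1\{Z\in A\}]$. Its moment generating function is finite and known near the origin, so the measure is determined. Reweighting by $e^{\sum_jz_j/2}$ gives $\mathbb E[W1\{Z\in A\}]$. Finally, a finite measure on $\mathcal C$ is determined by its finite-dimensional distributions. ∎

For $g(t,V)\ge0$ with $\mathbb E\int_0^\tau g\,dt<\infty$, define a measure on $[0,\tau]\times\mathcal C$ by

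$$
\nu[g](B)=\mathbb E\int_0^\tau1\{(t,\Delta^t)\in B\}\,g(t,V)\,dt .
$$

**Lemma 2.** *The numbers $\mathbb E[\varphi(\Delta^s)\int_s^{s'}g\,dt]$, for $s<s'$ and bounded continuous $\varphi$, determine $\nu[g]$.*

*Proof.* The map $t\mapsto\Delta^t$ is continuous. Let $\varphi$ be bounded and continuous on $[0,\tau]\times\mathcal C$. By dominated convergence, along partitions whose mesh tends to zero,

$$
\int\varphi\,d\nu[g]=\lim\sum_i\mathbb E\Big[\varphi(t_{i-1},\Delta^{t_{i-1}})\int_{t_{i-1}}^{t_i}g\,dt\Big].
$$

These integrals determine the measure. ∎

### Proof of Theorem 1

By (1) and Assumption 1,

$$
\Pr(T>t\mid X=x,D=d)=\mathbb E\big[S^d(t)e^{-\int x\,d\Delta^t}\big]=\int e^{-\int x\,df}\,\mu^d_t(df).\tag{A.1}
$$

Hence equal measures imply observational equivalence.

Conversely, if $x_n\to x$ in $L^1$, then $\int|x_n-x||\delta|\,ds\to0$ for each $V$. Since (1) is at most one, (A.1) is continuous in $x$. For two observationally equivalent populations, these continuous functions agree for almost every value of $X$. By Assumption 2 they agree on all of $\mathcal X$. Lemma 1 with $s=t$ and $W=S^d(t)$ completes the proof. ∎

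### Proof of Theorem 2

*(i)* By Theorem 1 the measures $\mu^d_t$ are identified. They determine $\nu[S^d](dt,df)=\mu^d_t(df)\,dt$. They also determine $\nu[\lambda^dS^d]$, by Lemma 2 and the identity

$$
\mathbb E\Big[\varphi(\Delta^s)\int_s^{s'}\lambda^dS^d\,dt\Big]=\int\varphi(f)\,\mu^d_s(df)-\int\varphi(f^s)\,\mu^d_{s'}(df).
$$

Under Assumption 3,

$$
h^d=\frac{d\nu[\lambda^dS^d]}{d\nu[S^d]}.\tag{A.2}
$$

Fix one version of this derivative and put $H^d(t,f)=\int_0^th^d(s,f^s)\,ds$. Because $S^d>0$, any two versions agree at $(t,\Delta^t)$ for almost all $t$, almost surely, in either population. Therefore $S^d(t)=e^{-H^d(t,\Delta)}$ for all $t$, almost surely, in both populations.

It follows that in both populations $\Delta$ has distribution $e^{H^0(k,f)}\mu^0_k(df)$. This proves (i).

*(ii)* Take any population with bounded hazards. Define $h^d$ by (A.2), choosing bounded nonnegative versions with $h^1=h^0$ for $t\le k$. Define $H^d$ as above, and let $Z^d(t)=e^{H^d(t,\Delta)}S^d(t)$. For $s<s'$ and bounded measurable $\varphi$,

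$$
\mathbb E\big[\varphi(\Delta^s)\{Z^d(s')-Z^d(s)\}\big]=\mathbb E\int_s^{s'}\varphi(\Delta^s)\,e^{H^d(r,\Delta)}\{h^d(r,\Delta^r)-\lambda^d(r,V)\}S^d(r)\,dr=0.\tag{A.3}
$$

The last equality follows from (A.2), because $\varphi(\Delta^s)e^{H^d(r,\Delta)}$ is a bounded function of $(r,\Delta^r)$ for $r\ge s$.

Let $\bar P(df)=e^{H^0(k,f)}\mu^0_k(df)$. By (A.3) with dates $0$ and $k$, this is a probability measure. Now apply (A.3) to the dates $t$ and $k$, in whichever order they occur. Since $Z^1(k)=Z^0(k)$ and $\Delta^k=\Delta$, we get

$$
\int\varphi(f^t)\,\bar P(df)=\int\varphi(f)\,e^{H^d(t,f)}\,\mu^d_t(df).
$$

Taking $\varphi=1_Ae^{-H^d(t,\cdot)}$ gives

$$
\mu^d_t(A)=\int1\{f^t\in A\}\,e^{-H^d(t,f)}\,\bar P(df).
$$

Consider the population with type $f\sim\bar P$, cumulative response $f$ and hazards $h^d(t,f^t)$. It satisfies Assumption 3 and has the same measures $\mu^d_t$ as the original.

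It remains to check that its hazard under the stimulus is nonnegative. For almost all $t$, $\delta(t,V)$ is the left derivative of $\Delta^t$ at $t$, so it is a function of $(t,\Delta^t)$. Hence $\lambda^0+\delta\ge0$ and (A.2) imply $h^0+\delta\ge0$ almost everywhere. This remains true under $\bar P$, which has the same null sets as the distribution of $\Delta$. Theorem 1 now gives observational equivalence. ∎

### Proof of Theorem 3

The time $\min(T_D,T)$ follows (1) with $k=\tau$ and $\lambda^0=(a+b)(\cdot,0,V)$. By the proof of Theorem 2(i), the distribution of $\Delta$ is identified, and $S^0(r)$ is a known function of $\Delta^r$.

For $j=0,1$, let

$$
S_j(r)=S^0(r)e^{-j\Delta(r)},\qquad G_j(r,u)=\exp\Big(-\int_r^uc(t,r,j,V)\,dt\Big).
$$

The function $S_j$ is known, and it determines $(a+b)(\cdot,j,V)$. Fix $j$ and $u\le\tau$, and put

$$
g(r,V)=a(r,j,V)\,S_j(r)\,G_j(r,u)\,1\{r\le u\}.
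$$

Let $s<s'\le u$. For a path $x$ that equals $j$ from $s$ onward,

$$
\Pr(s<T_D\le s',\,T>u\mid X=x)=\mathbb E\big[We^{-\int x\,d\Delta^s}\big],\qquad W=e^{j\Delta(s)}\int_s^{s'}g\,dr .
$$

By dominated convergence the left side is $L^1$-continuous on $\mathcal X$, so it is identified for every path. The expression inside the expectation is a conditional probability, and it depends on $x$ only before $s$. Lemma 1 therefore applies. After reweighting by $e^{-j\Delta(s)}$, it identifies $\mathbb E[\varphi(\Delta^s)\int_s^{s'}g\,dr]$. Lemma 2 then identifies $\nu[g]$.

By Assumption 4, $g$ is a function of $(r,\Delta^r)$. It is thus the density of $\nu[g]$ with respect to the known measure $\nu[1]$. So $aS_jG_j$ is identified. The same argument for the event $\{s<T_D\le s'\}$ identifies $aS_j$.

Since $aS_j>0$, we obtain $a$, then $b$, and then $G_j(r,u)$. Doing this for all rational $u$ determines the continuous function $G_j(r,\cdot)$, and hence $c$. ∎

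### A family of examples

Theorems 4 and 5 use the following populations. Let $\ell_1$ be zero up to $k$, rise linearly to one at $t$, and stay at one. Let $\ell_0$ do the same between $t$ and $t'$. Take a response $\delta\ge0$, a number $\eta\in(0,1/2]$, and a function $Q=Q(V)\in[0,1]$ with $\mathbb EQ=1/2$. Set

$$
S^d(u)=1-\eta\,Q\,\ell_d(u).
$$

The hazards $\lambda^d$ vanish on $[0,k]$ and are at most $2\eta/\min(t-k,t'-t)$. Here $q^1=0$ and $q^0=\eta Q$, so

$$
\mathrm{ATETS}=\frac{\eta^2\,\mathbb EQ^2-\eta/2}{1-\eta/2}.\tag{A.4}
$$

For two such populations with the same $\eta$, the values of ATETS differ by at least $\eta^2$ times the difference in $\operatorname{Var}Q$. The observed survival function is

$$
\Pr(T>u\mid x,d)=\mathbb E\big[e^{-\int x\,d\Delta^u}\big]-\eta\,\ell_d(u)\,\mathbb E\big[Qe^{-\int x\,d\Delta}\big].\tag{A.5}
$$

### Proof of Theorem 4

Choose $M$ with $(2M+2)^{N+1}<2^M$. Let $V$ be uniform on $\{0,1\}^M$, and for $s\le k$ set

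$$
\delta(s,v)=\sum_{i=1}^M\frac{v_i}{s+4^ik},\qquad\text{so that}\qquad e^{\Delta(s,v)}=\prod_{i=1}^M\Big(1+\frac{s}{4^ik}\Big)^{v_i}.
$$

We have $1/(s+4^ik)>1/(3\cdot4^ik)>\sum_{j>i}1/(s+4^jk)$. The responses are therefore ordered lexicographically at every date.

The function $e^{\Delta(s,v)}$ is a polynomial in $s$ of degree at most $M$. Also, $e^{-\Delta(s,v)}=e^{\Delta(s,\mathbf 1-v)}/e^{\Delta(s,\mathbf 1)}$. Hence, as $s$ varies, the functions $v\mapsto e^{\pm\Delta(s,v)}$ span a space $\mathcal E$ of dimension at most $2M+2$. This space contains the constants.

If $x$ has at most $N$ jumps, then $\int x\,d\Delta$ is a signed sum of at most $N+1$ values of $\Delta$. So $e^{-\int x\,d\Delta}$ is a product of $N+1$ elements of $\mathcal E$. Such products span a space of dimension at most $(2M+2)^{N+1}<2^M$. There is thus a function $\psi\ne0$ on $\{0,1\}^M$ orthogonal to all of them. In particular $\mathbb E\psi(V)=0$. Scale it so that $|\psi|\le1/2$.

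Take the two populations with $Q=1/2$ and $Q=1/2+\psi(V)$. They satisfy Assumption 3 because the response determines $V$. Property (ii) follows from (A.5), and property (iii) from (A.4). ∎

### Proof of Theorem 5

Below, $C$ denotes constants that depend only on $k,t,t',\tau,\bar\lambda,L$. We write $\chi_l$ for the Chebyshev polynomials, defined by $\chi_l(\cos\vartheta)=\cos l\vartheta$.

Let $Y=(S^1(t),S^0(t),S^0(t'))$ and $\Gamma(y)=y_1y_3/y_2$. Then

$$
\theta=\frac{\mathbb E\,\Gamma(Y)-\mathbb E S^1(t')}{\mathbb E S^1(t)}.\tag{A.6}
$$

Only $\mathbb E\,\Gamma(Y)$ is not an observed survival rate. Steps 1 to 3 prove the upper bounds, and Steps 4 and 5 the lower bounds.

*Step 1: artificial strata.* Fix an integer $J\ge1$ and let $p=\min(m,J^2)$. Group the periods into $p$ blocks of length at most $2k/p$. Let $R_j$ be the integral of $\delta$ over block $j$, so that $|R_j|\le2k\bar\lambda/p$. Put

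$$
\kappa=e^{2k\bar\lambda/p}-1,\qquad z_j=\frac{1-e^{-R_j}}{\kappa}\in[-1,1].
$$

Note that $2k\bar\lambda\le p\kappa\le C$.

Introduce variables $B_1,\dots,B_p\in\{-1,1\}$ that are independent given $V$, with means $z_j$. Let $\bar B$ be their average. Given $V$, the variable $p\kappa\bar B$ has mean $\sum_j(1-e^{-R_j})=R+O(1/p)$ and variance at most $C/p$.

We use the Jackson kernel (DeVore and Lorentz, 1993, Chapter 7). It is an even, nonnegative trigonometric polynomial $K$ of degree at most $J$, with $\int_{-\pi}^{\pi}K=1$ and $\int_{-\pi}^{\pi}u^2K(u)\,du\le C/J^2$. Draw $U$ independently with density $K$, and define the stratum $\Theta\in[0,\pi]$ by

$$
\cos\Theta=\cos(\arccos\bar B+U).
$$

Since $|\cos\Theta-\bar B|\le|U|$ and $p\le J^2$,

$$
\mathbb E\operatorname{Var}(R\mid\Theta)\le\mathbb E(R-p\kappa\cos\Theta)^2\le C/p.
$$

The vector $Y$ lies in $[e^{-\bar\lambda\tau},1]^3$, where $\Gamma$ has bounded second derivatives. Expand $\Gamma$ around $\mathbb E[Y\mid\Theta]$. The linear term has mean zero, and $Y$ is Lipschitz in $R$, so

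$$
\big|\mathbb E\,\Gamma(Y)-\mathbb E\,\Gamma(\mathbb E[Y\mid\Theta])\big|\le C\,\mathbb E\operatorname{Var}(R\mid\Theta)\le C/p.\tag{A.7}
$$

*Step 2: the stratified parameter is observable.* Write $K(u)=(1+2\sum_{l=1}^J\rho_l\cos lu)/(2\pi)$, where $|\rho_l|\le1$. The density of $\Theta$ at $\vartheta$, given $\bar B=y$, is

$$
\phi_\vartheta(y)=\frac1\pi\Big(1+2\sum_{l=1}^J\rho_l\cos(l\vartheta)\,\chi_l(y)\Big).
$$

By the recursion $\chi_{l+1}=2y\chi_l-\chi_{l-1}$, the absolute coefficients of $\chi_l$ sum to at most $3^l$. So $\phi_\vartheta$ is a polynomial of degree at most $J$ whose absolute coefficients sum to at most $3^J$.

Let $g_i(\vartheta)=\mathbb E[Y_i\,\phi_\vartheta(\bar B)]$ and set $\Gamma(0)=0$. Because $\Gamma$ is homogeneous of degree one,

$$
\mathbb E\,\Gamma(\mathbb E[Y\mid\Theta])=\int_0^\pi\Gamma(g(\vartheta))\,d\vartheta.\tag{A.8}
$$

Since $B_j^2=1$, the moment $\mathbb E[\bar B^l\mid V]$ is an average of products $\prod_{j\in A}z_j$ with $|A|\le l$. Moreover,

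$$
\mathbb E\Big[Y_i\prod_{j\in A}z_j\Big]=\kappa^{-|A|}\sum_{A'\subset A}(-1)^{|A'|}\pi_i(A'),\qquad\pi_i(A')=\mathbb E\big[Y_ie^{-\sum_{j\in A'}R_j}\big].
$$

By (1), $\pi_i(A')$ is a survival rate under the path that is on exactly in the blocks $A'$. Hence $g_i(\vartheta)$ is a known linear combination of survival rates with $|A'|\le J$. Its absolute coefficients sum to at most $3^J\max(1,2/\kappa)^J\le(Cp)^J$.

Take $J=m$, so that $p=m$. Indistinguishable populations have the same $g$. By (A.6)–(A.8), $w(m)\le C/m$.

*Step 3: estimation.* Assign units uniformly at random to the cells $(A',d)$ with $|A'|\le J$. There are at most $2(p+1)^J$ cells. Estimate each survival rate by inverse probability weighting. The estimate is unbiased, with variance at most $2(p+1)^J/n$. The resulting linear estimates $\hat g_i$ satisfy

$$
\mathbb E|\hat g_i(\vartheta)-g_i(\vartheta)|\le(CJ)^{3J}n^{-1/2}.
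$$

Let $\hat r(\vartheta)$ be the smallest minimizer of $|\hat g_3-r\hat g_2|$ over $r\in[0,1]$. Since $g_3=rg_2$ for some $r\in[0,1]$, the triangle inequality gives

$$
|\hat rg_2-g_3|\le2\big(|\hat g_2-g_2|+|\hat g_3-g_3|\big).
$$

As $g_1\le e^{\bar\lambda\tau}g_2$, it follows that $|\hat g_1\hat r-\Gamma(g)|\le C\sum_i|\hat g_i-g_i|$.

In (A.6), replace $\mathbb E\,\Gamma(Y)$ by $\int_0^\pi\hat g_1\hat r\,d\vartheta$. Estimate the other two terms from the cell $(\emptyset,1)$, and truncate the denominator to $[e^{-\bar\lambda\tau},1]$. Then

$$
\mathbb E|\hat\theta-\theta|\le C/p+(CJ)^{3J}n^{-1/2}.
$$

With $J=\lfloor\log n/(12\log\log n)\rfloor$ and $n$ large, the last term is at most $n^{-1/4}$. Since $1/p\le1/m+1/J^2$, the upper bound follows. For the remaining values of $n$, use $\hat\theta=0$ and $|\theta|\le1$.

*Step 4: lower bound in $m$.* Let $U$ now be uniform on $[0,1]$. We take two populations from the family of examples.

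- In the first, $V=Q=U$. At elapsed time $s$ within any period, the response is $-\frac{d}{ds}\log(1-U+Ue^{-\bar\lambda s})$, which lies in $[0,\bar\lambda]$.
- In the second, $V=(I_1,\dots,I_m)$, where the $I_j$ are independent Bernoulli($U$) variables given $U$. The response in period $j$ is $\bar\lambda I_j$, and $Q=\mathbb E[U\mid V]=(1+\sum_jI_j)/(m+2)$.

For an $m$-period path $x$, the conditional mean given $U$ of $e^{-\int x\,d\Delta^u}$ in the second population equals its value in the first. Also, in the second population $\mathbb E[Qe^{-\int x\,d\Delta}]=\mathbb E[Ue^{-\int x\,d\Delta}]$. By (A.5), no $m$-period design distinguishes the two.

In the first population,

$$
dR/dU\ge m(1-e^{-\bar\lambda k/m})\ge1-e^{-\bar\lambda k}.
$$

In the second, $R=\bar\lambda k\sum_jI_j/m$. So in both, $Q$ is Lipschitz in $R$ with a constant that does not depend on $m$. For a small fixed $\eta$, both populations lie in $\mathcal P$.

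The sum $\sum_jI_j$ is uniform on $\{0,\dots,m\}$. The two variances of $Q$ therefore differ by

$$
\frac1{12}-\frac{m}{12(m+2)}=\frac1{6(m+2)}.
$$

By (A.4), $w(m)\ge\eta^2/(6(m+2))$. Clearly $\mathcal R(n,m)\ge w(m)/2$.

*Step 5: lower bound in $n$.* Let $V=\cos\vartheta$ with $\vartheta$ uniform on $[0,\pi]$, and let $\delta=\bar\lambda(1+V)/2$ on $[0,k]$. For $J\ge1$ put

$$
\psi(V)=\chi_J(V)-\chi_{J+2}(V)=2\sin\vartheta\,\sin((J+1)\vartheta).
$$

Then $|\psi|\le2$, $|\psi'|\le4(J+1)$ and $\mathbb E\psi^2=1$. Moreover, $\psi$ is orthogonal to all polynomials in $V$ of degree below $J$.

Take the populations with $Q=1/2$ and $Q=1/2+\psi(V)/(4(J+1))$. In both, $Q$ is 1-Lipschitz in $V$, and $R=\bar\lambda k(1+V)/2$. So both lie in $\mathcal P$ for a small fixed $\eta$. By (A.4), their values of $\theta$ differ by at least $\eta^2/(16(J+1)^2)$.

For any path, $\int x\,d\Delta=\beta(1+V)$ with $0\le\beta\le\bar\lambda k/2$. A Taylor expansion in $V$ to order $J-1$ gives

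$$
\big|\mathbb E[\psi(V)e^{-\beta(1+V)}]\big|\le2\beta^J/J!.
$$

By (A.5), under any assignment the two outcome distributions of one unit are within total variation distance $(\bar\lambda k/2)^J/J!$. Couple the two experiments unit by unit, using the same assignment for as long as the past data agree. For any adaptive design, the full samples are then within distance $n(\bar\lambda k/2)^J/J!$.

With $J=\lceil2\log n/\log\log n\rceil$, this distance is below $1/2$ for large $n$. The risks of any estimator under the two populations then sum to at least half the difference in $\theta$. Thus $\mathcal R(n,m)\ge\eta^2/(64(J+1)^2)$. Smaller values of $n$ are covered because $\mathcal R$ is nonincreasing in $n$. Together with Step 4, this gives the lower bound. ∎
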